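\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\T}{[0,T]}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\journal{}
\begin{document}
\begin{frontmatter}

\title{Diagonally quadratic systems of backward stochastic differential
equations with unbounded terminal values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Fan, Hu and Tang on
multi-dimensional backward stochastic differential equations (BSDEs) with
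unbounded terminal values. In that theorem, the $i$th component of the generator
is Lipschitz continuous in $y$, depends on $z$ only through its $i$th row, and is
convex or concave with quadratic growth in that row, while the data have all
exponential moments. We exhibit an explicit positive process $W$ such that the map
obtained by freezing $y$ is a contraction of ratio $1/2$ for the supremum norm
weighted by $W$, on the whole time interval. Existence and uniqueness then follow
together from Banach's fixed point theorem. The time interval is not subdivided,
and no estimate or convergence of the second unknown is needed. The only result on
BSDEs that we quote is the existence of a solution in dimension one.
\end{abstract}

\begin{keyword}
Multi-dimensional BSDE \sep diagonally quadratic generator \sep unbounded terminal
value \sep weighted supremum norm \sep contraction.
\MSC[2020] 60H10
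\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $T>0$, let $n,d\geq 1$ be integers, and let $(\Omega,\F,\PP)$ be a complete
probability space carrying a $d$-dimensional Brownian motion $B$, with augmented
filtration $(\F_t)_{t\in\T}$. We study the backward stochastic differential
equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in\T.
\end{equation}
The data are an $\F_T$-measurable terminal value $\xi$ in $\R^n$ and a generator
$g:\Omega\times\T\times\R^n\times\R^{n\times d}\to\R^n$, progressively measurable
for fixed $(y,z)$. The unknowns are a continuous adapted process $Y$ in $\R^n$ and
a progressively measurable process $Z$ in $\R^{n\times d}$. Linear equations of
this kind go back to Bismut \cite{Bis}, and the Lipschitz case was solved by
Pardoux and Peng \cite{PP}.

For generators of quadratic growth in $z$, the scalar theory starts with
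Kobylanski \cite{Kob}, who treated bounded terminal values. Briand and Hu
\cite{BH06,BH08} replaced boundedness by exponential integrability. They obtained
uniqueness for convex generators by estimating $Y-\theta\widetilde Y$ for two
solutions and letting $\theta\to1$. This is the $\theta$-method, which has a
counterpart for partial differential equations in Da Lio and Ley \cite{DL}.
Quadratic systems, in contrast, may have no solution even for bounded data, as
Frei and dos Reis \cite{FR} showed. Positive results for bounded data rely on
smallness (Tevzadze \cite{Tev}) or on structural conditions, such as the diagonal
structure of Hu and Tang \cite{HT}.

Fan, Hu and Tang \cite[Theorem 2.8]{FHT} proved a general existence and uniqueness
theorem for diagonally quadratic systems with unbounded terminal values. Their
proof freezes $y$ and iterates. It first bounds the exponential moments of the
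iterates by induction over short time intervals, and then bounds the moments of
their martingale parts. A second induction over short intervals controls the
$\theta$-differences of the iterates, and a double limit gives the convergence of
the first unknown. The convergence of the second unknown is proved next, and a
third induction gives uniqueness. The scheme has been adapted to anticipated
equations by Hu, Li and Wen \cite{HLW} and to singular generators by Wang and Jia
\cite{WJ}. The recent extension \cite{FHT26} to some non-convex generators also
rests on iteration, the $\theta$-method and uniform moment estimates.

The present paper proves that theorem, under the same assumptions, by one
application of the contraction principle. The idea is to compare processes
pathwise with a single barrier $W$, to measure distances in units of $W$, and
\emph{to take $1-\theta$ proportional to the distance between the two frozen
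processes}. With this choice, the normalized $\theta$-difference of two solutions
satisfies the same differential inequality as the solutions themselves. It
therefore stays below $W$, and this bound is already the contraction estimate. We
do not revisit the separate results of \cite{FHT} on bounded terminal values, or
the more general equations of \cite{HLW,WJ,FHT26}.

Several ingredients are borrowed. The map that freezes $y$ is the one used in
\cite{FHT}. The $\theta$-difference and the exponential submartingale are those of
\cite{BH08}, and $W$ is modelled on the a priori bound of \cite{BH06,BH08}.
Weighted supremum norms are classical, see Bielecki \cite{Bie} and Wessels
\cite{Wes}. That convexity together with a strict barrier forces geometric
convergence is familiar for increasing operators on order intervals, see Du
\cite{Du}, although the map considered here need be neither increasing nor convex.
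Our contribution is the choice of the weight and of $\theta$ that makes this map a
contraction.

Section~\ref{sec:statement} fixes the notations and states the theorem, which is
proved in Section~\ref{sec:proof}. The Appendix records the one-dimensional
existence result that we quote, and an example that clarifies the convexity
assumption.

\section{Notations and statement of the main result}\label{sec:statement}

\subsection{Notations}

We write $y^i$ for the $i$th component of $y\in\R^n$ and $z^i$ for the $i$th row
of $z\in\R^{n\times d}$. The Euclidean norm is $|\cdot|$, and
$|y|_\infty:=\max_i|y^i|$, so that $|y|\leq\sqrt n\,|y|_\infty$. Conditional
expectation given $\F_t$ is denoted by $\E_t$, and martingales are taken in their
continuous versions.

A random variable $X$ \emph{has all exponential moments} if $\E[e^{p|X|}]<\infty$
for every $p\geq1$. By H\"older's inequality, such variables form a vector space.
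Let $\ecal(\R^n)$ be the space of continuous adapted $\R^n$-valued processes $Y$
such that $\sup_{t\in\T}|Y_t|$ has all exponential moments. Let
$\mcal(\R^{n\times d})$ be the space of progressively measurable
$\R^{n\times d}$-valued processes $Z$ such that $\int_0^T|Z_t|^2\dd t$ has finite
moments of all orders. These are the solution spaces of \cite{FHT}.

\subsection{Statement of the main result}

We fix constants $\beta\geq0$ and $\gamma>0$, and a non-negative progressively
measurable process $\alpha$. The first three assumptions below are required for
each $i=1,\dots,n$, outside a ${\rm d}\PP\times{\rm d}t$-null set on which $g$ may
be set equal to zero.

\begin{enumerate}
\item[(B1)] The component $g^i$ depends on the matrix variable only through its
$i$th row, so that we may regard it as a function of
$(\omega,t,y,z)\in\Omega\times\T\times\R^n\times\R^{1\times d}$, and
\[
|g^i(t,y,z)|\leq\alpha_t+\beta|y|+\frac\gamma2|z|^2 .
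\]
\item[(B2)] $|g^i(t,y,z)-g^i(t,\bar y,z)|\leq\beta|y-\bar y|$ for all
$y,\bar y\in\R^n$ and $z\in\R^{1\times d}$.
\item[(B3)] Either $g^i(\omega,t,y,\cdot)$ is convex for all $(\omega,t,y)$, or it
is concave for all $(\omega,t,y)$.
\item[(B4)] The variable $|\xi|+\int_0^T\alpha_t\dd t$ has all exponential
moments.
\end{enumerate}

\begin{rmk}
In (B3), some components may be convex and the others concave, but each component
keeps its type. This is how the assumption is used in \cite[Section 5]{FHT}. Its
wording there could also be read as allowing the type to change with $(\omega,t)$.
Example~\ref{ex:switch} shows that uniqueness is false under that reading. The
example plays no part in the proof.
\end{rmk}

\begin{thm}[{\cite[Theorem 2.8]{FHT}}]\label{thm:main}
Under {\rm (B1)--(B4)}, BSDE \eqref{eq:bsde} has exactly one solution $(Y,Z)$ in
$\ecal(\R^n)\times\mcal(\R^{n\times d})$.
\end{thm}

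\section{Global solution by contraction: proof of Theorem \ref{thm:main}}
\label{sec:proof}

As in \cite{FHT}, we may assume that every $g^i$ is convex in $z$. Indeed, put
$\sigma_i=1$ for the convex components and $\sigma_i=-1$ for the others, and let
$S={\rm diag}(\sigma_1,\dots,\sigma_n)$. Then $(Y,Z)$ solves \eqref{eq:bsde} if
and only if $(SY,SZ)$ solves the BSDE with terminal value $S\xi$ and generator
components $\sigma_ig^i(t,Sy,\sigma_iz)$. These data satisfy (B1)--(B4), and all
the new components are convex in $z$.

Set $b:=\sqrt n\,\beta$ and $k:=5b$. Let $X$ be any $\F_T$-measurable variable with
all exponential moments such that
\begin{equation}\label{eq:X}
X\geq 1+|\xi|+\int_0^T\alpha_s\dd s .
\end{equation}
Such variables exist by (B4). Define the barrier $W$ by
\begin{equation}\label{eq:W}
M_t:=\E_t\big[\exp(\gamma e^{kT}X)\big],\qquad
W_t:=\frac{e^{-kt}}{\gamma}\ln M_t,\qquad t\in\T.
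\end{equation}
Then $W_T=X$, and $W_t\geq\E_t[X]\geq1$ by Jensen's inequality. Since
$e^{\gamma W}\leq M$, Doob's maximal inequality gives $W\in\ecal(\R)$. The whole
proof rests on the following lemma.

\begin{lem}\label{lem:barrier}
Let $P\in\ecal(\R)$ be an It\^o process, ${\rm d}P_t=-F_t\dd t+Q_t\dd B_t$, such
that
\begin{equation}\label{eq:sub}
P_T\leq|\xi|\qquad\text{and}\qquad
F_t\leq\alpha_t+kW_t+\frac\gamma2|Q_t|^2,\quad
{\rm d}\PP\times{\rm d}t\text{-a.e.}
\end{equation}
Then, almost surely, $P_t\leq W_t$ for all $t\in\T$.
\end{lem}

\begin{proof}
Let $N_t:=\exp\big(\gamma P_t+\gamma\int_0^t(\alpha_s+kW_s)\dd s\big)$. By It\^o's
formula,
\[
{\rm d}N_t=\gamma N_t\Big(\alpha_t+kW_t+\frac\gamma2|Q_t|^2-F_t\Big)\dd t
+\gamma N_tQ_t\dd B_t .
\]
Thus $N$ is a local submartingale. It is a true one, because $\sup_tN_t$ is
integrable by (B4) and $P,W\in\ecal(\R)$. Fix $t\in\T$. From $N_t\leq\E_t[N_T]$ and
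$P_T+\int_t^T\alpha_s\dd s\leq X=W_T$, we get
\[
e^{\gamma P_t}\leq
\E_t\Big[\exp\Big(\gamma W_T+\gamma k\int_t^TW_s\dd s\Big)\Big].
\]
Put $q:=e^{-kt}\in(0,1]$, and consider on $[t,T]$ the probability measure
\[
\mu({\rm d}s):=ke^{-k(s-t)}\dd s+e^{-k(T-t)}\delta_T({\rm d}s),
\]
where $\delta_T$ is the Dirac mass at $T$. By \eqref{eq:W}, the exponent above
equals $\int\ln(M_s^q)\,\mu({\rm d}s)$. We apply Jensen's inequality twice, first
to the exponential under $\mu$ and then to the concave function $x\mapsto x^q$
under $\E_t$:
\[
e^{\gamma P_t}\leq\int\E_t[M_s^q]\,\mu({\rm d}s)\leq M_t^q=e^{\gamma W_t}.
\]
Both $P$ and $W$ are continuous, so the inequality holds for all $t$ at once.
\end{proof}

Let $\bcal$ be the set of continuous adapted $\R^n$-valued processes $U$ such
that, almost surely, $|U_t|_\infty\leq W_t$ for all $t$. Then
$\bcal\subset\ecal(\R^n)$. We equip $\bcal$ with the distance
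\[
\rho(U,\widetilde U):=\operatorname*{ess\,sup}_{\omega}\ \sup_{t\in\T}
\frac{|U_t-\widetilde U_t|_\infty}{W_t}\ \leq\ 2 .
\]
Division by $W$ identifies $\bcal$ with the closed unit ball of the Banach space
of bounded continuous adapted processes. Hence $(\bcal,\rho)$ is complete.

\medskip
\noindent\textbf{Step 1. Invariance.}
For $U\in\bcal$, consider the $n$ separate scalar equations
\begin{equation}\label{eq:frozen}
Y^i_t=\xi^i+\int_t^Tg^i(s,U_s,Z^i_s)\dd s-\int_t^TZ^i_s\dd B_s,\qquad
t\in\T,\quad i=1,\dots,n.
\end{equation}
Their generators are continuous in $z$, being finite and convex, and by (B1)
\begin{equation}\label{eq:growth}
|g^i(t,U_t,z)|\leq\alpha_t+bW_t+\frac\gamma2|z|^2 .
\end{equation}
Lemma~\ref{lem:BH}, with $\bar\alpha=\alpha+bW$, therefore provides a solution of
\eqref{eq:frozen} in $\ecal(\R^n)\times\mcal(\R^{n\times d})$. For any such
solution, \eqref{eq:growth} shows that $P=Y^i$ and $P=-Y^i$ both satisfy
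\eqref{eq:sub}. Hence $Y\in\bcal$ by Lemma~\ref{lem:barrier}.

\medskip
\noindent\textbf{Step 2. Contraction.}
Let $(Y,Z)$ and $(\widetilde Y,\widetilde Z)$ be any such solutions for $U$ and
$\widetilde U$ in $\bcal$, respectively. We claim that
\begin{equation}\label{eq:contraction}
\rho(Y,\widetilde Y)\leq\tfrac12\,\rho(U,\widetilde U).
\end{equation}
Take any $\lambda\in(0,1)$ with $\rho(U,\widetilde U)\leq4\lambda$; it plays the
role of $1-\theta$. Fix $i$, and define $P\in\ecal(\R)$ and $Q$ by
\[
Y^i=(1-\lambda)\widetilde Y^i+\lambda P,\qquad
Z^i=(1-\lambda)\widetilde Z^i+\lambda Q .
\]
Then $P_T=\xi^i$ and ${\rm d}P_t=-F_t\dd t+Q_t\dd B_t$, where
\begin{align*}
\lambda F_t
&=g^i(t,U_t,Z^i_t)-(1-\lambda)\,g^i(t,\widetilde U_t,\widetilde Z^i_t)\\
&\leq4\lambda bW_t+g^i(t,\widetilde U_t,Z^i_t)
 -(1-\lambda)\,g^i(t,\widetilde U_t,\widetilde Z^i_t)
 &&\text{by (B2)}\\
&\leq4\lambda bW_t+\lambda\,g^i(t,\widetilde U_t,Q_t)
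 &&\text{by convexity}\\
&\leq\lambda\Big(\alpha_t+5bW_t+\frac\gamma2|Q_t|^2\Big)
 &&\text{by \eqref{eq:growth}.}
\end{align*}
Since $k=5b$, this is \eqref{eq:sub}, and Lemma~\ref{lem:barrier} gives $P\leq W$.
As $\widetilde Y\in\bcal$, it follows that
\[
Y^i-\widetilde Y^i=\lambda\,(P-\widetilde Y^i)\leq2\lambda W .
\]
Exchanging the two solutions, we obtain $\rho(Y,\widetilde Y)\leq2\lambda$. The
infimum of the admissible $\lambda$ is $\rho(U,\widetilde U)/4$, which proves
\eqref{eq:contraction}.

\medskip
\noindent\textbf{Step 3. Conclusion.}
Taking $U=\widetilde U$ in \eqref{eq:contraction} shows that $U$ determines $Y$.
So $\Gamma(U):=Y$ is a well-defined contraction of $\bcal$, and it has exactly one
fixed point $Y$. By the definition of $\Gamma$, there is
$Z\in\mcal(\R^{n\times d})$ such that $(Y,Z)$ solves \eqref{eq:frozen} with $U=Y$.
That equation is \eqref{eq:bsde}, so existence is proved.

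Now let $(Y,Z)$ and $(\widetilde Y,\widetilde Z)$ be two solutions of
\eqref{eq:bsde} in $\ecal(\R^n)\times\mcal(\R^{n\times d})$. We are free to choose
\[
X:=1+|\xi|+\int_0^T\alpha_s\dd s+\sup_{s\in\T}\big(|Y_s|+|\widetilde Y_s|\big).
\]
Then $W_t\geq\E_t[X]\geq|Y_t|+|\widetilde Y_t|$. Thus $Y$ and $\widetilde Y$ lie in
the corresponding set $\bcal$, where both are fixed points of $\Gamma$. Hence
$Y=\widetilde Y$. Their martingale parts then coincide, so $Z=\widetilde Z$. This
proves Theorem~\ref{thm:main}.\qed

\begin{rmk}
The proof also gives a pathwise rate of convergence. The processes
$Y^{(m)}:=\Gamma^m(0)$ are the iterates used in \cite[Section 5]{FHT}. Since
$\rho(0,Y)\leq1$, we have almost surely
\[
|Y^{(m)}_t-Y_t|_\infty\leq2^{-m}W_t\qquad\text{for all }t\in\T\text{ and }m\geq0,
\]
where $W$ is given by \eqref{eq:W} with equality in \eqref{eq:X}.
\end{rmk}

\appendix
\renewcommand{\thethm}{A.\arabic{thm}}
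\section{Two facts on one-dimensional quadratic BSDEs}

The first fact is the existence result of Briand and Hu \cite[Corollary 4]{BH08},
specialized to generators that do not depend on $y$. It involves neither convexity
nor uniqueness. The proof in \cite{FHT} starts from \cite[Corollary 6]{BH08}, which
combines it with a comparison theorem.

\begin{lem}[Briand and Hu]\label{lem:BH}
Let $f:\Omega\times\T\times\R^{1\times d}\to\R$ be progressively measurable for
fixed $z$ and continuous in $z$, with
$|f(t,z)|\leq\bar\alpha_t+\frac\gamma2|z|^2$ for a non-negative progressively
measurable process $\bar\alpha$. Let $\eta$ be a real $\F_T$-measurable variable.
If $|\eta|+\int_0^T\bar\alpha_t\dd t$ has all exponential moments, then
\[
Y_t=\eta+\int_t^Tf(s,Z_s)\dd s-\int_t^TZ_s\dd B_s,\qquad t\in\T,
\]
has at least one solution in $\ecal(\R)\times\mcal(\R^{1\times d})$.
\end{lem}

The second fact is that a component cannot be allowed to switch between convexity
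and concavity.

\begin{ex}\label{ex:switch}
Let $n=d=1$. We construct data that satisfy (B1), (B2) and (B4) with $\alpha=0$,
$\beta=0$ and $\gamma=1$, such that $g(\omega,t,\cdot)$ is convex or concave for
each $(\omega,t)$, and yet \eqref{eq:bsde} has two solutions in
$\ecal(\R)\times\mcal(\R)$.

Put $r_t:=1/(T-t)$ and $h(t):=\int_0^tr_s^2\dd s$. Then
$\widehat B_{h(t)}:=\int_0^tr_s\dd B_s$ defines a Brownian motion
$(\widehat B_u)_{u\geq0}$. We build a process $R$ with $R_0=1$ and
${\rm d}R={\rm d}\widehat B-\frac12a\dd u$ in stages $j=1,2,\dots$ During stage
$j$, set
\[
a:=(-1)^j,\qquad H:=aR+2j,\qquad\text{so that}\qquad
{\rm d}H=a\dd\widehat B-\tfrac12\dd u .
\]
Stage $j$ starts with $H=j$ and ends when $H$ reaches $0$ or $3j+1$. If $H$ reaches
$3j+1$, the next stage begins, and the new value of $H$ is indeed $j+1$. If $H$
reaches $0$, we stop, call the current time $\tau$ and the current stage $J$, and
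set $a=0$ from then on.

Each stage has finite length, and $e^H$ is a bounded martingale during it. So stage
$j$, once reached, is passed with probability at most $e^{-2j-1}$. Hence
$\PP(J>j)\leq e^{-j^2}$ and $\tau<\infty$ almost surely. Since $|R|\leq2J$ on
$[0,\tau]$, the variable $\sup_{u\leq\tau}|R_u|$ has all exponential moments.
Adding the increments of $H$ over the stages gives
$\int_0^\tau a\dd\widehat B-\tau/2\geq-J$. Therefore
\[
\E\big[e^{\tau/8-J/2}\big]\leq
\E\Big[\exp\Big(\tfrac12\int_0^\tau a\dd\widehat B-\tfrac\tau8\Big)\Big]\leq1,
\]
and $\E[e^{\tau/16}]<\infty$ by the Cauchy--Schwarz inequality.

Choose constants $c_j\in(0,\frac12]$ with
$c_{j+1}(1-e^{-j-1})=c_j(1-e^{-3j-1})$. This is possible for small $c_1$, because
$\prod_j(1-e^{-j-1})>0$. During stage $j$, set $D:=c_j(1-e^{-H})$ and
$\kappa:=ac_je^{-H}$. Then $D$ is continuous and bounded, $D_0>0$, $D_\tau=0$ and
$|\kappa|\leq\frac12$. It\^o's formula gives
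${\rm d}D=\kappa\,({\rm d}\widehat B-a\dd u)$. With $\psi(z):=(z-\frac12)^+$, we
thus have on $[0,\tau]$
\[
{\rm d}R=-a\psi(1)\dd u+{\rm d}\widehat B,\qquad
{\rm d}(R+D)=-a\psi(1+\kappa)\dd u+(1+\kappa)\dd\widehat B .
\]
Finally, let $\xi:=R_\tau$ and $g(t,z):=a_{h(t)}\,r_t^2\,\psi(z/r_t)$ for $t<T$. As
$\psi$ is convex and $0\leq\psi(z)\leq z^2/2$, these data have the announced
properties. The pairs
\[
\big(R_{h(t)\wedge\tau},\ r_t{\bf 1}_{\{h(t)<\tau\}}\big)
\qquad\text{and}\qquad
\big((R+D)_{h(t)\wedge\tau},\ r_t(1+\kappa_{h(t)}){\bf 1}_{\{h(t)<\tau\}}\big)
\]
both solve \eqref{eq:bsde}, and their first components differ at $t=0$. In both
cases $\int_0^T|Z_t|^2\dd t\leq\frac94\tau$, so both pairs belong to
$\ecal(\R)\times\mcal(\R)$.
\end{ex}

\end{document}
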